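\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\title{A Short Proof of Greenblatt's Estimate for\\ Fourier Transforms of Surface Measures in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{1. Background and Theorem Statements.}

Consider a small piece of a real-analytic surface in $\R^3$. In suitable Euclidean coordinates it is the graph of a real-analytic function $S(x,y)$ with $S(0,0)=0$ and $\nabla S(0,0)=(0,0)$. Up to the sign of the frequency, the Fourier transform of a measure with density $\phi$ on this piece is
\[
T(\lambda_1,\mu_1,\mu_2)=\int_{\R^2}e^{i\lambda_1S(x,y)+i\mu_1x+i\mu_2y}\,\phi(x,y)\,dx\,dy. \tag{1.1}
\]
Here $\lambda_1$ is the component of the frequency normal to the surface at the origin, and $\mu=(\mu_1,\mu_2)$ is the tangential component.

The decay of $T$ in $\lambda_1$ depends on the singularity of $S$. For $\mu=0$, Varchenko [V] determined the rate from the Newton polygon of $S$ in adapted coordinates. Karpushkin [K] showed that the same upper bound holds uniformly in $\mu$. The corresponding uniform bounds for smooth surfaces of finite type are in [D], [IKeM] and [IM].

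Greenblatt found that there is also a bound in terms of $\mu$ alone, with an exponent that does not depend on the singularity. This is the main result of [G2], where it is Theorem 1.1. Our purpose is to give a simpler proof of it.

\noindent{\bf Theorem 1.1.} {\it Let $S$ be as above. There are a neighborhood $V$ of the origin and a constant $C_S$ such that, for every $C^1$ function $\phi$ supported in $V$, every real $\lambda_1$ and every $\mu\neq0$,}
\[
|T(\lambda_1,\mu_1,\mu_2)|\leq C_S\,|\mu|^{-\frac12}\,\|\phi\|_{C^1(V)}. \tag{1.2}
\]

The example $S(x,y)=y^2$ shows that the exponent cannot be increased. The estimate is applied in [G2] to dispersive equations. That paper also reproves some of the uniform bounds in $\lambda_1$ mentioned above, and we do not revisit those.

The proof in [G2] applies a version of the resolution of singularities algorithm of [G1] to $\partial_yS$. This cuts a neighborhood of the origin into curved wedges, on each of which $\partial_yS$ and some of its derivatives behave like monomials in new coordinates. The wedges are divided dyadically, and two types of wedge are estimated by different arguments. Resolution of singularities also underlies the later estimates for nonsmooth densities in [G3] and [G5]. In [G4], which works in any dimension, it is used to control the set where a first derivative of the phase is small.

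The proof below does not decompose the integral at all. It rests on the following observation. Let $u=\lambda_1\partial_yS+\mu_2$ be the $y$ derivative of the phase. A real-analytic function $f$ that vanishes at the origin satisfies $|f|\leq|\nabla f|$ near the origin. Taking $f=\partial_yS$ gives
\[
|\mu_2|\leq|u|+|\nabla u|. \tag{1.3}
\]
So at every point the phase has a first or second derivative of size at least a constant times $|\mu_2|$, whatever $\lambda_1$ may be. One integration by parts turns this into (1.2).

The inequality $|f|\leq|\nabla f|$ is a weak form of the gradient inequality of \L ojasiewicz [L]; see also [BL]. We prove it in Section 2 by a planar version of the classical curve selection argument (compare [KuMP]). As a result, the only outside theorem needed for Theorem 1.1, beyond calculus and basic algebra, is the Weierstrass preparation theorem. From [G2] we keep the focus on $\partial_yS$ and the use of Rolle's theorem to limit the number of intervals of monotonicity. The regularized integration by parts in Section 3 is a standard device. What we add is (1.3) and its use in place of the resolution of singularities.

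If one quotes the inequality of \L ojasiewicz instead of proving it, the same argument works in every dimension.

\noindent{\bf Theorem 1.2.} {\it Let $S$ be real-analytic near the origin in $\R^n$, with $\nabla S(0)=0$. There are a neighborhood $V$ of the origin and a constant $C_S$ such that, for every $C^1$ function $\phi$ supported in $V$, every real $\lambda_1$ and every nonzero $\mu\in\R^n$,}
\[
\bigg|\int_{\R^n}e^{i\lambda_1S(x)+i\mu\cdot x}\,\phi(x)\,dx\bigg|\leq C_S\,|\mu|^{-\frac12}\,\|\phi\|_{C^1(V)}. \tag{1.4}
\]

Theorem 1.2 is proved in Section 4. There we also show by an example that Theorem 1.1 is false for smooth surfaces of finite type.

\section*{2. Lemmas on Real-Analytic Functions.}

All functions in this section are real-valued. The Weierstrass preparation theorem ([KrP], Ch.\ 6) states the following. If $g$ is real-analytic near the origin and $g(0,y)$ has a zero of finite order $k\geq1$ at $y=0$, then near the origin $g$ is the product of a nonvanishing real-analytic function and a polynomial
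\[
P(x,y)=y^k+a_1(x)y^{k-1}+\dots+a_k(x), \tag{2.1}
\]
where each $a_j$ is real-analytic and $a_j(0)=0$.

Our first lemma is a weak form of the classical fact that a real-analytic plane curve is locally a finite union of arcs.

\noindent{\bf Lemma 2.1.} {\it Let $g$ be real-analytic near the origin, with $g(0,0)=0$. Then every zero $q$ of $g$ close enough to the origin is joined to the origin by a path of length at most $2|q|$ on which $g=0$.}

\noindent{\bf Proof.} If $g\equiv0$, use a line segment. Otherwise, after a rotation, $g(0,y)\not\equiv0$ and we may replace $g$ by the polynomial $P$ of (2.1). The roots of $P(x,\cdot)$ tend to $0$ as $x\to0$, and the only zero of $P$ on the $y$ axis is the origin.

Let $K$ be the field of quotients of convergent real power series in $x$. Each element of $K$ is a real-analytic function for small $x\neq0$. Factor $P$ into monic irreducible polynomials in $K[y]$. It suffices to treat the zeros $q=(x_0,y_0)$ of one factor $Q$, with $x_0\neq0$ small. By symmetry we take $x_0>0$.

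If $\partial_xQ\equiv0$, the roots of $Q(x,\cdot)$ do not depend on $x$, so they are all $0$. Then $y_0=0$, and a segment of the $x$ axis is the required path.

Otherwise $\partial_xQ$ and $\partial_yQ$ are nonzero elements of $K[y]$ of lower degree than $Q$. Since $Q$ is irreducible, there are $A,B\in K[y]$ with
\[
AQ+B\,\partial_xQ\,\partial_yQ=1. \tag{2.2}
\]
Hence there is an $a>0$ such that neither $\partial_xQ$ nor $\partial_yQ$ vanishes at a zero of $Q$ with $0<x<a$. If $x_0<a$, the implicit function theorem gives a $C^1$ solution $y=c(x)$ of $Q=0$ through $q$, and $c'$ never vanishes. Continue $c$ to the left, to a maximal interval $(x_1,x_0]$ with $x_1\geq0$. Being monotone and bounded, $c$ has a limit at $x_1$. If $x_1$ were positive, the implicit function theorem would continue $c$ further. So $x_1=0$, and $c(x)\to0$ as $x\to0$. The graph of the monotone function $c$ joins the origin to $q$ and has length at most $|x_0|+|y_0|\leq2|q|$. \hfill$\square$

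\noindent{\bf Lemma 2.2.} {\it Let $f$ be real-analytic near the origin, with $f(0,0)=0$. Then $|f|\leq|\nabla f|$ on a neighborhood of the origin.}

\noindent{\bf Proof.} This is clear if $\nabla f(0,0)\neq0$, so we may assume that $g=f^2-|\nabla f|^2$ vanishes at the origin. Suppose $g(p)>0$, where $|p|<\frac12$ and $p$ is close enough to the origin for Lemma 2.1 to apply to all zeros $q$ of $g$ with $|q|\leq|p|$.

Move from $p$ straight toward the origin until the first zero $q$ of $g$, and then follow the path of Lemma 2.1. This gives a path $\gamma$ from $p$ to the origin, of length at most $2|p|$, on which $|\nabla f|\leq|f|$. Let $M$ be the maximum of $|f|$ on $\gamma$. Since $f(0,0)=0$,
\[
M\leq\int_\gamma|\nabla f|\,ds\leq2|p|\,M. \tag{2.3}
\]
Thus $M=0$. In particular $f(p)=0$, which contradicts $g(p)>0$. \hfill$\square$

\noindent{\bf Lemma 2.3.} {\it Let $f$ be real-analytic near the origin, with $f(0,0)=0$. There are a neighborhood $V$ of the origin and a constant $C_f$ such that, for every bounded monotone $C^1$ function $h:\R\to\R$,}
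\[
\int_V|\nabla(h\circ f)|\,dx\,dy\leq C_f\sup|h|. \tag{2.4}
\]

\noindent{\bf Proof.} We may assume that $f$ has a zero of finite order $k\geq1$ at the origin. The statement is invariant under rotations, so we may also assume that the degree $k$ part of the Taylor series of $f$ is nonzero at $(1,0)$ and at $(0,1)$. Then $\partial_x^kf$ and $\partial_y^kf$ have no zeros on some square $V=(-b,b)^2$.

By Rolle's theorem, each horizontal segment of $V$ splits into at most $k$ intervals on which $f$, and therefore $h\circ f$, is monotone. So the integral of $|\partial_x(h\circ f)|$ over the segment is at most $2k\sup|h|$. The same bound holds for $|\partial_y(h\circ f)|$ on vertical segments. Integrating in the remaining variable and adding gives (2.4) with $C_f=8bk$. \hfill$\square$

\section*{3. Proof of Theorem 1.1.}

Let $V$ be a bounded neighborhood of the origin on which the conclusions of Lemmas 2.2 and 2.3 hold for both $\partial_xS$ and $\partial_yS$. The variables play symmetric roles, so we may assume $|\mu_2|\geq|\mu_1|$. Write $\Phi=\lambda_1S+\mu_1x+\mu_2y$ for the phase, and set
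\[
f=\partial_yS,\qquad u=\partial_y\Phi=\lambda_1f+\mu_2,\qquad\delta=|\mu_2|^{\frac12}.
\]
By Lemma 2.2, on $V$ we have
\[
\delta^2\leq|u|+|\lambda_1f|\leq|u|+|\lambda_1\nabla f|=|u|+|\nabla u|. \tag{3.1}
\]
Since $-i\partial_ye^{i\Phi}=ue^{i\Phi}$, we have $e^{i\Phi}=(u^2+\delta^2)^{-1}(\delta^2-iu\,\partial_y)e^{i\Phi}$. We substitute this in (1.1) and integrate by parts in $y$, obtaining
\[
T(\lambda_1,\mu_1,\mu_2)=\int_Ve^{i\Phi}\bigg[\frac{\delta^2\phi}{u^2+\delta^2}+i\,\partial_y\Big(\frac{u\,\phi}{u^2+\delta^2}\Big)\bigg]\,dx\,dy. \tag{3.2}
\]
The derivative of $t/(t^2+\delta^2)$ is at most $1/(t^2+\delta^2)$ in absolute value. Using this and then (3.1),
\[
\begin{aligned}
|T(\lambda_1,\mu_1,\mu_2)|&\leq\|\phi\|_{C^1(V)}\int_V\frac{\delta^2+|\partial_yu|+|u|}{u^2+\delta^2}\,dx\,dy\\
&\leq2\|\phi\|_{C^1(V)}\int_V\frac{|u|+|\nabla u|}{u^2+\delta^2}\,dx\,dy.
\end{aligned} \tag{3.3}
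\]
For the two terms of the last integrand we have
\[
\frac{|u|}{u^2+\delta^2}\leq\frac1{2\delta},\qquad\frac{|\nabla u|}{u^2+\delta^2}=\frac1\delta\,|\nabla(h\circ f)|, \tag{3.4}
\]
where $h(t)=\arctan\big((\lambda_1t+\mu_2)/\delta\big)$. This $h$ is monotone and $|h|\leq\frac\pi2$. So Lemma 2.3 gives
\[
|T(\lambda_1,\mu_1,\mu_2)|\leq\big(|V|+\pi C_f\big)\,\delta^{-1}\,\|\phi\|_{C^1(V)}, \tag{3.5}
\]
where $|V|$ is the area of $V$. Since $\delta^2\geq|\mu|/\sqrt2$, this proves Theorem 1.1. \hfill$\square$

\section*{4. Proof of Theorem 1.2, and an Example.}

\noindent{\bf Proof of Theorem 1.2.} The inequality of \L ojasiewicz [L] states that if $f$ is real-analytic near $0\in\R^n$ and $f(0)=0$, then there are $c>0$ and $0<\theta<1$ such that $|\nabla f|\geq c|f|^\theta$ near the origin. Close to the origin we have $|f|^{1-\theta}\leq c$, so Lemma 2.2 holds in $\R^n$.

Lemma 2.3 also holds in $\R^n$. If $f$ has a zero of order $k$ at the origin, the set where the degree $k$ part of its Taylor series is nonzero is open and nonempty, so it contains a basis. We take this basis for the coordinate directions, which affects only the constant in (2.4). Then no $\partial_{x_j}^kf$ vanishes on a small cube, and Rolle's theorem applies on segments parallel to each axis as before.

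Now choose $V$ so that both lemmas hold for every $\partial_{x_j}S$. Given $\mu$, pick $j$ with $|\mu_j|\geq|\mu|/\sqrt n$. The computation (3.1)--(3.5), with $x_j$ in place of $y$ and $\mu_j$ in place of $\mu_2$, gives (1.4). \hfill$\square$

\noindent{\bf Example.} Real-analyticity cannot be weakened to smoothness and finite type. Let $\chi$ be smooth, supported in $(1,2)$, and equal to $1$ on $[\frac54,\frac74]$. Define
\[
a(x)=\sum_{j\geq1}e^{-j^2}\chi(2^jx),\qquad S(x,y)=y^3-a(x)y. \tag{4.1}
\]
Then $S$ is smooth, $S$ and $\nabla S$ vanish at the origin, and $\partial_y^3S=6$. On the interval $I_j=[\frac542^{-j},\frac742^{-j}]$ the function $a$ is the constant $e^{-j^2}$.

Any neighborhood of the origin contains the support of a smooth function $\phi(x,y)=\phi_1(x)\phi_2(y)$, where $\phi_1$ is supported in some $I_j$, $\int\phi_1=1$ and $\phi_2(0)=1$. For $\mu=(0,e^{-j^2}\lambda_1)$ the phase equals $\lambda_1y^3$ on the support of $\phi$. So by [S], Ch.\ 8, there is a $c\neq0$ such that as $\lambda_1\to+\infty$,
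\[
T(\lambda_1,0,e^{-j^2}\lambda_1)=\int_\R e^{i\lambda_1y^3}\phi_2(y)\,dy=c\,\lambda_1^{-\frac13}+O(\lambda_1^{-\frac23}). \tag{4.2}
\]
With $j$ fixed, this is comparable to $|\mu|^{-\frac13}$, and (1.2) fails. The step of the proof that breaks down is Lemma 2.2: on $I_j\times\{0\}$ the function $\partial_yS$ is nonzero while its gradient vanishes.

\section*{5. References.}

\noindent [BL] J. Bochnak, S. \L ojasiewicz, {\it A converse of the Kuiper--Kuo theorem}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. {\bf 192}, Springer, 1971, 254--261.

\noindent [D] J. J. Duistermaat, {\it Oscillatory integrals, Lagrange immersions and unfolding of singularities}, Comm. Pure Appl. Math. {\bf 27} (1974), 207--281.

\noindent [G1] M. Greenblatt, {\it Resolution of singularities in two dimensions and the stability of integrals}, Adv. Math. {\bf 226} (2011), no. 2, 1772--1802.

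\noindent [G2] M. Greenblatt, {\it Estimates for Fourier transforms of surface measures in $\R^3$ and PDE applications}, arXiv:1302.4070.

\noindent [G3] M. Greenblatt, {\it Uniform bounds for Fourier transforms of surface measures in $\R^3$ with nonsmooth density}, arXiv:1401.7969.

\noindent [G4] M. Greenblatt, {\it Oscillatory integrals and weighted gradient flows}, Rev. Mat. Iberoam. {\bf 41} (2025), no. 4, 1583--1598.

\noindent [G5] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

\noindent [IKeM] I. Ikromov, M. Kempe, D. M\"uller, {\it Estimates for maximal functions associated to hypersurfaces in $\R^3$ and related problems of harmonic analysis}, Acta Math. {\bf 204} (2010), no. 2, 151--271.

\noindent [IM] I. Ikromov, D. M\"uller, {\it Uniform estimates for the Fourier transform of surface carried measures in $\R^3$ and an application to Fourier restriction}, J. Fourier Anal. Appl. {\bf 17} (2011), no. 6, 1292--1332.

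\noindent [K] V. N. Karpushkin, {\it A theorem concerning uniform estimates of oscillatory integrals when the phase is a function of two variables}, J. Soviet Math. {\bf 35} (1986), 2809--2826.

\noindent [KrP] S. G. Krantz, H. R. Parks, {\it A primer of real analytic functions}, second edition, Birkh\"auser, Boston, 2002.

\noindent [KuMP] K. Kurdyka, T. Mostowski, A. Parusi\'nski, {\it Proof of the gradient conjecture of R. Thom}, Ann. of Math. (2) {\bf 152} (2000), 763--792.

\noindent [L] S. \L ojasiewicz, {\it Ensembles semi-analytiques}, lecture notes, I.H.E.S., Bures-sur-Yvette, 1965.

\noindent [S] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, NJ, 1993.

\noindent [V] A. N. Varchenko, {\it Newton polyhedra and estimates of oscillatory integrals}, Functional Anal. Appl. {\bf 10} (1976), no. 3, 175--196.

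\end{document}
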